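# Linearized stability and stabilization without interior damping for multi-dimensional quasilinear hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang recently proved exponential stability for multi-dimensional quasilinear hyperbolic systems with dissipative boundary feedback, assuming a strict pointwise Lyapunov inequality in the interior. We remove this assumption. Exponential stability of the linearization alone implies nonlinear exponential stability, with an explicit loss of derivatives and optimal exponents. When a finite loss is allowed on both sides, linear and nonlinear stability are equivalent. On bounded smooth domains, a non-strict inequality already gives exponential decay with no loss, which covers undamped conservation laws.

## 1. Introduction

### 1.1 Setting

For $U(t,x)\in\mathbb R^n$, consider
$$
U_t+\sum_{j=1}^dA_j(x,U)\partial_jU=Q(x,U)\ \text{ in }\Omega,\qquad
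\pi_-U=\Phi(x,\pi_+U)\ \text{ on }\Gamma=\partial\Omega,\qquad U(0)=U_0. \tag{1}
$$
All coefficients are smooth, $Q(x,0)=0$ and $\Phi(x,0)=0$. Put $A_j^0=A_j(\cdot,0)$, $Q_0=Q_U(\cdot,0)$ and $A_\nu=\sum\nu_jA_j$, where $\nu$ is the outer normal. The matrices $\pi_\pm(x)$ are the positive and negative spectral projections of $A_\nu^0(x)$. The map $\Phi(x,\cdot)$ sends $\operatorname{ran}\pi_+$ to $\operatorname{ran}\pi_-$, and $K(x)$ is its derivative at $0$. The linearized problem is
$$
v_t+Pv=0,\quad Bv|_\Gamma=0,\qquad P=\sum_j A_j^0\partial_j-Q_0,\quad B=\pi_--K\pi_+ .
$$
We assume the following.

**(H1)** One of two cases holds.

- **(E)** $\Omega\subset\mathbb R^d$, $d\ge1$, is a bounded smooth domain, and $\sum\xi_jA_j^0(x)$ is invertible for $x\in\overline\Omega$ and real $\xi\ne0$.
- **(C)** $\Omega=(0,1)\times\mathbb T^{d-1}$, the matrices $A_j^0,Q_0$ depend only on $x_1$, and $A_1^0$ is invertible on $[0,1]$.

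**(H2)** There is a smooth symmetric $M(x,U)>0$ such that every $MA_j$ is symmetric. Put $M_0=M(\cdot,0)$.

**(H3)** $v^\top M_0A_\nu^0v>0$ for $x\in\Gamma$ and $0\ne v\in\ker B(x)$.

For $x$-independent coefficients, (H1) says exactly that $\Gamma$ is non-characteristic, because the normals of a bounded domain cover the sphere. Fix any real $\omega$ with
$$
\mathcal D:=\sum_j\partial_j(M_0A_j^0)+M_0Q_0+Q_0^\top M_0\le2\omega M_0. \tag{2}
$$
Such an $\omega$ always exists, so (2) is not an assumption.

The norms of $L^2(\Omega)$, $H^m(\Omega)$, $L^\infty(\Omega)$ and $L^2(\Gamma)$ are written $\|\cdot\|$, $\|\cdot\|_m$, $\|\cdot\|_\infty$ and $\|\cdot\|_\Gamma$. Let
$$
s_0=\lfloor d/2\rfloor+2,\qquad \mathcal X^s=\bigcap_{k=0}^sC^k_tH^{s-k}_x .
$$
For an integer $s\ge s_0$, a datum $U_0\in H^s$ is *$s$-compatible* if the initial time derivatives computed from the equation satisfy the time-differentiated boundary condition through order $s-1$. A *global solution* belongs to $\mathcal X^s$ on every $[0,T]$.

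Let $S(t)=e^{t\mathcal A}$ be the linearized semigroup on $L^2$. Fix $\kappa>\max(\omega,0)$ and put $R=(\kappa-\mathcal A)^{-1}$.

### 1.2 Previous results

The best general result for $d\ge2$ that I know of is due to Yang [Y, Theorems 2.2 and 2.3]. It assumes (H1)–(H3), that $A_j$ and $Q$ do not depend on $x$, and that **$\omega<0$**. It gives $\|U(t)\|_s\le Ce^{-\lambda t}\|U_0\|_s$ for small data, $s\ge s_0$ and $\lambda<|\omega|$. Yang lists two further problems: relaxing the strict interior inequality, and treating non-constant steady states.

Linear multi-dimensional results based on weighted $L^2$ norms are in [HT, YY]. Bai and Hayat [BH] point out the limits of such norms and use $H^1$ Lyapunov functions for linear two-dimensional systems. Pokojovy and Schnaubelt [PS] stabilize the quasilinear Maxwell system, whose boundary is characteristic.

On an interval, known nonlinear criteria require more than linear stability, such as a contraction condition on $K$ [CBN, CN] or boundary conditions of smoothing type [KRT]. Coron and Nguyen [CN] show that linear stability does not imply exponential stability from $C^m$ to $C^m$. Faye and Rodrigues [FR] derive nonlinear from spectral stability for constant states on the line and half-line and for Riemann shocks. Sroczinski [Sr] treats the Cauchy problem in $\mathbb R^d$ under algebraic dissipativity conditions.

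### 1.3 New results

Theorems A–C assume (H1)–(H3).

**Theorem A (linear stability suffices).** *Suppose $\|S(t)\|_{L^2\to L^2}\le Ce^{-\lambda_*t}$ with $\lambda_*>0$. Let $0<\lambda<\lambda_*$, and let $s$ be an integer with*
$$s\ge s_0+\max(\omega,0)/\lambda .$$
*There are $\varepsilon,C>0$ such that every $s$-compatible $U_0$ with $\|U_0\|_s\le\varepsilon$ generates a unique global solution, and*
$$
\|U(t)\|_{s-j}\le Ce^{\gamma_jt}\|U_0\|_s\qquad(t\ge0,\ 0\le j\le s), \tag{3}
$$
*where $\gamma_0=\omega$ and $\gamma_j=\max(\omega-j\lambda,-\lambda)$ for $j\ge1$.*

Thus the solution decays at rate $\lambda$ after a loss of at most $1+\lceil\max(\omega,0)/\lambda\rceil$ derivatives. If $\omega<0$, the hypothesis holds with $\lambda_*=|\omega|$. The case $j=0$ then gives both of Yang's theorems, with the endpoint rate and with $x$-dependent coefficients. In particular, non-constant steady states satisfying (H1)–(H3) are covered.

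**Theorem B (a necessary and sufficient condition).** *For $\lambda_*>0$, the following are equivalent.*

*(a) For every $\lambda\in(0,\lambda_*)$ there are an integer $r\ge0$ and $C$ with $\|S(t)R^rf\|\le Ce^{-\lambda t}\|f\|_r$ for all $f\in H^r$.*

*(b) For every $\lambda\in(0,\lambda_*)$ and integer $m\ge0$ there are $s\ge\max(m,s_0)$ and $\varepsilon,C>0$ such that every $s$-compatible $U_0$ with $\|U_0\|_s\le\varepsilon$ generates a global solution with $\|U(t)\|_m\le Ce^{-\lambda t}\|U_0\|_s$.*

*In case (E) they are also equivalent to:*

*(c) For every $\lambda\in(0,\lambda_*)$, the resolvent $(z-\mathcal A)^{-1}$ exists on $\operatorname{Re}z\ge-\lambda$ and is bounded there by a polynomial in $|z|$.*

**Theorem C (no interior damping and no loss).** *In case (E), suppose that $A_j^0,Q_0$ are constant and $\mathcal D\le0$. There is $\lambda>0$ such that, for every integer $s\ge s_0$, all $s$-compatible data with $\|U_0\|_s$ sufficiently small generate global solutions with*
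$$\|U(t)\|_s\le C_se^{-\lambda t}\|U_0\|_s .$$

Here linear stability is part of the conclusion, and there is no condition on the shape of $\Omega$. The theorem applies when $Q=0$ and $M=M(U)$, for instance to the elastic system of [Y, Example 2.1] with its bulk damping removed. By contrast, for $d\ge2$ the bounded-domain theorem of [Y] never applies when $Q_0=0$ (§7.2).

**Theorem D (optimality).** *Let $\beta\in\mathbb R$ and $\lambda_*=\log3$. There is a system on $(0,1)\times\mathbb T$, with $x$-independent coefficients and $Q=0$, that has the following properties.*

1. *It satisfies (C) and $\|S(t)\|\le Ce^{-\lambda_*t}$. For every $\omega>\max(\beta,-\lambda_*)$ it has a symmetrizer satisfying (H2), (H3) and (2).*
2. *For every integer $s\ge3$ and every $\varepsilon>0$, there are $c>0$ and global smooth solutions $U^J$, $J\in\mathbb N$, with $\|U^J(0)\|_s\le\varepsilon$ and*
$$\|U^J(J)\|_{s-j}\ge c\,e^{\max(\beta-j\lambda_*,-\lambda_*)J}\qquad(0\le j\le s).$$

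Hence, for $\omega>-\lambda_*$, the exponents in (3) are optimal up to the arbitrarily small gap between $\lambda$ and $\lambda_*$. If $\beta>s\lambda_*$, arbitrarily small $H^s$ data become arbitrarily large in $L^2$. So in general the regularity threshold in Theorem A cannot be lowered below $\omega/\lambda_*$.

**Methods.** Time derivatives commute with the linearized problem, so the top norm grows at a rate $\omega$ that does not depend on $s$. Since the nonlinearity is quadratic, each derivative given up then gains a factor $e^{-\lambda t}$.

Combining high-order energy bounds with low-order linear decay is a classical scheme [KP]. Lemmas 3 and 4 are tame versions of estimates in [Y]. Theorem C uses Morawetz's multiplier $x\cdot\nabla$ [Mo]. The idea of removing shape conditions by controlling tangential traces comes from work of Lasiecka and Triggiani on the wave equation [LT].

## 2. Preliminaries

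### 2.1 Reduction to a linear boundary condition

Extend $\Psi(x,U)=\Phi(x,\pi_+U)-K\pi_+U$ to $x\in\overline\Omega$ using a collar and a cutoff. Then $\Psi$ and its $x$-derivatives are $O(|U|^2)$. Set $\widetilde U=U-\Psi(x,U)$ and $H=I-\Psi_U$.

This change of unknown is invertible near $0$. It turns the boundary condition into $B\widetilde U=0$, and the coefficients into
$$
\widetilde A_j=HA_jH^{-1},\qquad
\widetilde Q=HQ-\sum_j\widetilde A_j\Psi_{x_j},\qquad
\widetilde M=H^{-\top}MH^{-1}.
$$
It preserves $A_j^0$, $Q_0$, $M_0$ and compatibility. By (F4) below, $\|\widetilde U\|_m$ and $\|U\|_m$ are comparable for every $m$ when $\|U\|_\infty$ is small. **We therefore assume that the boundary condition is $BU=0$.**

By (H3) and compactness, there is $r_0\in(0,1]$ such that, for $x\in\Gamma$ and $|u|\le r_0$, the matrix $A_\nu(x,u)$ is invertible and
$$
v^\top M(x,u)A_\nu(x,u)v\ge c|v|^2-C|Bv|^2\qquad(v\in\mathbb R^n). \tag{4}
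$$
Since $\dim\ker B=\operatorname{rank}\pi_+$, the subspace $\ker B$ is maximal nonnegative for this form.

### 2.2 Standard facts

**(F1) Local theory** ([Sc, Appendix A]; see also [Y, Theorem 2.1]). For $s\ge s_0$, each $s$-compatible $U_0$ with $\|U_0\|_\infty<r_0$ generates a unique local $\mathcal X^s$ solution. It continues as long as $\|U\|_s$ stays bounded and $\|U\|_\infty$ stays below a constant less than $r_0$.

**(F2) The semigroup** [LP]. The closure $\mathcal A$ of $-P$ on $\{v\in H^1:Bv=0\}$ generates a $C_0$-semigroup on $L^2$, and $\|S(t)\|\le Ce^{\omega t}$.

**(F3) Elliptic regularity** [ADN]. In case (E), if $m\ge1$, $v\in H^1$, $Bv=0$ and $Pv\in H^{m-1}$, then $v\in H^m$ and
$$\|v\|_m\le C(\|Pv\|_{m-1}+\|v\|).$$
In particular $\operatorname{dom}\mathcal A\subset H^1$, and $R$ is compact.

For $d=1$ this is immediate. For $d\ge2$ the complementing condition is checked as in [Y, §3.1]. Connectedness of the sphere gives $\operatorname{rank}B=n/2$. For tangential $\xi\neq0$, the real matrix $(A^0_\nu)^{-1}\sum\xi_jA_j^0$ has no real eigenvalue, so the decaying solutions of $A_\nu^0w'=i\sum\xi_jA_j^0w$ form a space of dimension $n/2$. Along such a solution $w^*M_0A_\nu^0w$ is constant, hence zero. So $Bw(0)=0$ and (H3) force $w=0$.

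**(F4) Moser's inequality** [T, Ch. 13, §3]. If $\sum|\beta_i|\le m$, then
$$\Big\|\prod_i\partial^{\beta_i}f_i\Big\|\le C\sum_i\|f_i\|_m\prod_{l\ne i}\|f_l\|_\infty .$$

### 2.3 Nonlinear terms

Write $a=a(t)=\|U(t)\|_{W^{1,\infty}}$. Let $\mathcal P^p_m$ be the class of finite sums of terms
$$
c(x,U)\,\partial_x^{\beta_1}U_{i_1}\cdots\partial_x^{\beta_l}U_{i_l},\qquad l\ge p,\quad \sum_i|\beta_i|\le m,
$$
where $c$ is smooth and $\beta_i=0$ is allowed. Each $\partial_j$ maps $\mathcal P^p_m$ into $\mathcal P^p_{m+1}$. Along solutions so does $\partial_t$, because $U_t\in\mathcal P^1_1$.

**Lemma 1.** *Let $a\le r_0$.*

*(i) If $G\in\mathcal P^p_m$ with $p\ge1$, then $\|G\|\le C\|U\|_\infty^{p-1}\|U\|_m$.*

*(ii) If $G\in\mathcal P^2_{m+1}$ contains no derivative of order $m+1$, then $\|G\|\le Ca\|U\|_m$.*

*Proof.* Part (i) is (F4). In (ii), terms of total order at most $m$ are covered by (i). A term of total order $m+1$ has at least two differentiated factors. Apply (F4) at order $m-1$, taking two of the $f_i$ to be first derivatives of $U$. ∎

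Let $Z=\partial_t$ in case (E), and $Z=(\partial_t,\partial_2,\dots,\partial_d)$ in case (C). These fields commute with $P$. For a function $u(t,x)$ put
$$L_u=\partial_t+\sum_jA_j(x,u)\partial_j-Q_0 .$$
With $q=Q-Q_0U$, the equation gives
$$
(\partial_t+P)U=\mathcal N:=q-\sum_j(A_j-A_j^0)\partial_jU\in\mathcal P^2_1,
$$
$$
L_UZ^\alpha U=F_\alpha:=Z^\alpha q-\sum_j[Z^\alpha,A_j-A_j^0]\partial_jU .
$$
Here $F_\alpha\in\mathcal P^2_{|\alpha|+1}$ contains no derivative of order $|\alpha|+1$. For an $\mathcal X^s$ solution with $a\le r_0$, and $m\le s$, Lemma 1 yields
$$
\|\partial_{t,x}^\beta U\|\le C\|U\|_m\quad(|\beta|\le m),\qquad
\|\partial_{t,x}^\beta\mathcal N\|\le C\|U\|_\infty\|U\|_m\quad(|\beta|\le m-1), \tag{5}
$$
$$
\|\partial_{t,x}^\beta F_\alpha\|\le Ca\|U\|_s\qquad(|\alpha|+|\beta|\le s). \tag{6}
$$
Differentiating $BU=0$ gives
$$
|BZ^\alpha U|\le C\sum_{|\beta|<|\alpha|}|Z^\beta U|\quad\text{on }\Gamma. \tag{7}
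$$

### 2.4 Compatible data

The next construction follows the linear one of Rauch and Massey [RM].

**Lemma 2.** *Let $s\ge s_0$.*

*(i) Every $s$-compatible $U_0$ with $\|U_0\|_\infty<r_0$ is an $H^s$ limit of smooth $(s+1)$-compatible data.*

*(ii) If $v$ is smooth and $BP^kv=0$ on $\Gamma$ for $0\le k<s$, there are $s$-compatible data $\epsilon v+O_{H^s}(\epsilon^2)$ as $\epsilon\to0$.*

*Proof.* Let $\mathcal U_k(u)\in\mathcal P^1_k$ be the expression for $\partial_t^kU(0)$ when $U(0)=u$. The $k$-th compatibility condition is $B\mathcal U_k(u)=0$. Use collar coordinates $(y,\sigma)$, where $\sigma$ is the distance to $\Gamma$. By induction,
$$
\mathcal U_k(u)=A_\nu(x,u)^k\partial_\sigma^ku+\text{terms in }\partial_\sigma^iu\ (i<k)\text{ and their }y\text{-derivatives}.
$$
Note that $B^2=B$. For smooth $u$, we can therefore enforce the $k$-th condition, without changing the earlier ones, by adding any smooth $w$ with
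$$
\partial_\sigma^iw|_\Gamma=0\quad(i<k),\qquad \partial_\sigma^kw|_\Gamma=g_k:=-A_\nu(x,u)^{-k}B\,\mathcal U_k(u).
$$

(i) Start with smooth $u\to U_0$ in $H^s$, and correct successively for $k=0,\dots,s-1$. The map $\mathcal U_k:H^s\to H^{s-k}$ is continuous, so at each step $g_k\to0$ in $H^{s-k-1/2}(\Gamma)$. The standard lifting of traces gives smooth corrections $w\to0$ in $H^s$.

For $k=s$, take $w=\sigma^s\chi(\sigma/h)g_s(y)/s!$, where $\chi$ is a cutoff equal to $1$ near $0$. For fixed $u$ its $H^s$ norm is $O(h^{1/2})$, and we choose $h$ small.

(ii) Start with $u=\epsilon v$ and use $w=\sigma^k\chi(\sigma)g_k/k!$. The linear part of $\mathcal U_k$ is $(-P)^k$. By induction, each $g_k$ with $k<s$ is $O(\epsilon^2)$ in every $C^m$ norm. ∎

## 3. Basic estimates

Below, $\eta\in(0,r_0)$ is a small constant depending on $s$. No constant depends on the length $T$ of the time interval unless indicated.

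**Lemma 3.** *If $U\in\mathcal X^s$ is a solution with $a\le\eta$, then $\|U\|_m$ is comparable to $\sum_{|\alpha|\le m}\|Z^\alpha U\|$ for $0\le m\le s$.*

*Proof.* One direction is (5). In case (E), (F3) and (5) give, for $k<m$,
$$
\|\partial_t^kU\|_{m-k}\le C\big(\|\partial_t^{k+1}U\|_{m-k-1}+\|\partial_t^kU\|+\eta\|U\|_m\big).
$$
Chain these inequalities from $k=0$ to $k=m-1$.

In case (C), apply $\partial_1^{p-1}Z^\alpha$, with $p+|\alpha|\le m$, to
$$\partial_1U=(A_1^0)^{-1}\Big(\mathcal N-U_t-\sum_{j\ge2}A_j^0\partial_jU+Q_0U\Big),$$
and use (5) and induction on $p$.

In both cases $\|U\|_m\le C\sum_{|\alpha|\le m}\|Z^\alpha U\|+C\eta\|U\|_m$. The last term is absorbed for small $\eta$. ∎

For $u\in C^1$ with $|u|\le r_0$, put $(v,w)_u=\int_\Omega v^\top M(x,u)w$. For $v,w\in\mathcal X^1$, integration by parts gives
$$
\frac{d}{dt}(v,w)_u=-\int_\Gamma v^\top MA_\nu w+\int_\Omega v^\top\mathcal D_uw+(L_uv,w)_u+(v,L_uw)_u. \tag{8}
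$$
Here, with coefficients evaluated at $(x,u(t,x))$,
$$\mathcal D_u=\partial_tM+\sum_j\partial_j(MA_j)+MQ_0+Q_0^\top M=\mathcal D+O(|u|+|\nabla_{t,x}u|).$$

**Lemma 4.** *If $U\in\mathcal X^s$ is a solution with $a\le\eta$ on $[0,T]$, then*
$$\|U(t)\|_s\le C\exp\Big(\omega t+C\int_0^ta\Big)\|U_0\|_s\qquad(0\le t\le T).$$

*Proof.* Let $E_\alpha=(Z^\alpha U,Z^\alpha U)_U$, and note that $|U_t|\le Ca$. For $|\alpha|<s$, formulas (2), (4) and (6)–(8) give
$$
E_\alpha'+c\|Z^\alpha U\|_\Gamma^2\le2\omega E_\alpha+Ca\|U\|_s^2+C\sum_{|\beta|<|\alpha|}\|Z^\beta U\|_\Gamma^2. \tag{9}
$$

For $|\alpha|=s$, (9) holds in distributions with the boundary term on the left omitted. To see this, write $Z^\alpha U=Z_iW$ with $W=Z^{\alpha'}U\in\mathcal X^1$. Apply (8) and (4) to the difference quotient $\delta_hW$ in the direction $Z_i$. As $h\to0$, we have $\delta_hW\to Z^\alpha U$ in $C_tL^2$. Since $F_{\alpha'}\in H^1_{t,x}$ and $U\in C^1$,
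$$L_U\delta_hW=\delta_hF_{\alpha'}-\sum_j(\delta_hA_j)\,\partial_jW(\cdot+h)\longrightarrow F_\alpha\quad\text{in }L^2_{t,x}.$$
Finally, $B\delta_hW\to-[Z^\alpha,B]U$ in $L^2_tL^2(\Gamma)$, because this involves only traces of order less than $s$. So the inequality passes to the limit.

Set $E=\sum_{|\alpha|\le s}\theta^{|\alpha|}E_\alpha$. For small fixed $\theta>0$, the boundary terms on the right of (9) are absorbed by those on the left. By Lemma 3, $E$ is comparable to $\|U\|_s^2$. Hence $E'\le(2\omega+Ca)E$. ∎

For the linear estimates, let $\mathcal H$ be the Hilbert space completion of $H^1$ in the norm $(\|z\|^2+\|Pz\|^2+\|z\|_\Gamma^2)^{1/2}$. It embeds in $L^2$: since $A_\nu^0$ is invertible, Green's formula determines the trace from $z$ and $Pz$. By (2), (4) and density,
$$
-2(Pz,z)_0+c\|z\|_\Gamma^2\le2\omega(z,z)_0+C\|Bz\|_\Gamma^2\qquad(z\in\mathcal H). \tag{10}
$$
Applied to $z\in H^1$ with $Bz=0$, this shows that $\operatorname{dom}\mathcal A$ embeds continuously in $\{z\in\mathcal H:Bz=0\}$.

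**Lemma 5.** *Suppose $\|S(t)\|\le Ce^{-\lambda_*t}$, and let $\gamma>-\lambda_*$. Let $v\in\mathcal X^1$ on $[0,T]$, and put $I_k=[k,k+1]\cap[0,T]$. If $\|v(0)\|\le G$ and*
$$\|v_t+Pv\|_{L^2(I_k\times\Omega)}+\|Bv\|_{L^2(I_k\times\Gamma)}\le Ge^{\gamma k}\quad\text{for all }k,$$
*then $\sup_{I_k}\|v\|+\|v\|_{L^2(I_k\times\Gamma)}\le CGe^{\gamma k}$ for all $k$.*

*Proof.* For $w\in\operatorname{dom}\mathcal A$, apply (10) and Gronwall's inequality to $z(t)=v(t)-S(t-k)w$. This gives
$$
\sup_{I_k}\|z\|+\|z\|_{L^2(I_k\times\Gamma)}\le C\big(\|v(k)-w\|+Ge^{\gamma k}\big). \tag{11}
$$
Letting $w\to v(k)$ in $L^2$, we get $\|v(k+1)-S(1)v(k)\|\le CGe^{\gamma k}$ whenever $k+1\le T$. Therefore
$$\|v(k)\|\le CG\Big(e^{-\lambda_*k}+\sum_{i<k}e^{-\lambda_*(k-1-i)}e^{\gamma i}\Big)\le CGe^{\gamma k}.$$
Now use (11) with $w=0$. ∎

**Lemma 6.** *$R$ is bounded on every $H^m$. In case (E) it is bounded from $H^m$ to $H^{m+1}$.*

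*Proof.* Case (E) follows from (F3). In case (C), (10) gives
$$\|z\|_{\mathcal H}\le C(\|(\kappa+P)z\|+\|Bz\|_\Gamma).$$
Translations in $x'=(x_2,\dots,x_d)$ preserve $\mathcal H$ and commute with $P$. Apply the estimate to difference quotients of $z=Rf$, and then of its successive $x'$-derivatives. As in (7), the boundary term involves only traces that have already been estimated. By induction, $\|\partial_{x'}^\alpha z\|_{\mathcal H}\le C\|f\|_m$ for $|\alpha|\le m$. The remaining derivatives follow by solving $(\kappa+P)z=f$ for $\partial_1z$. ∎

## 4. Proof of Theorem A

Put $\delta=\|U_0\|_s$. Consider an interval $[0,T]$ on which the solution exists and
$$
\|U(t)\|_\infty\le\eta e^{-\lambda t},\qquad a(t)\le\eta e^{-\lambda t/4}. \tag{12}
$$
For small $\delta$ these hold strictly at $t=0$. We prove (3) on $[0,T]$ by induction on $j$. The case $j=0$ is Lemma 4, since $\int a\le4\eta/\lambda$.

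Let $j\ge1$ and assume (3) for $j-1$. For $|\alpha|\le s-j$ we have $Z^\alpha U\in\mathcal X^1$. By (5) and (12),
$$
\|(\partial_t+P)Z^\alpha U\|=\|Z^\alpha\mathcal N\|\le C\|U\|_\infty\|U\|_{s-j+1}\le C\delta e^{(\gamma_{j-1}-\lambda)t}\le C\delta e^{\gamma_jt}.
$$
Also $\gamma_j\ge-\lambda>-\lambda_*$. Apply Lemma 5 with $\gamma=\gamma_j$ to $Z^\alpha U$, in order of increasing $|\alpha|$. By (7), the boundary datum at each step is controlled by the traces estimated in the earlier steps. We obtain $\|Z^\alpha U(t)\|\le C\delta e^{\gamma_jt}$ for $|\alpha|\le s-j$. Lemma 3 now gives (3) for $j$.

The condition on $s$ gives $\gamma_{s-s_0}\le0$ and $\gamma_{s-s_0+1}=-\lambda$. Thus
$$\|U\|_{s_0}\le C\delta,\qquad\|U\|_{s_0-1}\le C\delta e^{-\lambda t}.$$
Since $s_0-1>d/2$ and $s_0-\frac14>d/2+1$, Sobolev embedding and interpolation give
$$
\|U\|_\infty\le C\delta e^{-\lambda t},\qquad a\le C\|U\|_{s_0-1}^{1/4}\|U\|_{s_0}^{3/4}\le C\delta e^{-\lambda t/4}. \tag{13}
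$$
If $C\delta\le\eta/2$, this improves (12). By continuity, (12) and (3) hold on the whole interval of existence. By (F1) the solution is global. ∎

## 5. Proof of Theorem B

**(a) ⇒ (b).** Choose $\lambda'$ with $\lambda<\lambda'<\min(\lambda_*,2\lambda)$, and take $r$ from (a) at rate $\lambda'$. We may assume $m\ge\max(2r+1,s_0)$. Choose $s>m$ so large that
$$
-(1-m/s)\lambda'+(m/s)\,\omega\le-\lambda. \tag{14}
$$
Put $\Lambda=\kappa-\partial_t$. For $i\le r$, the function $\Lambda^iU$ lies in $\mathcal X^1$ and satisfies the boundary condition. Moreover
$$(\kappa-\mathcal A)\Lambda^iU=\Lambda^{i+1}U+\Lambda^i\mathcal N .$$
Iterate this identity and apply Duhamel's formula to $\Lambda^rU$:
$$
U(t)=S(t)R^r(\Lambda^rU)(0)+\int_0^tS(t-\tau)R^r\Lambda^r\mathcal N(\tau)\,d\tau+\sum_{i<r}R^{i+1}\Lambda^i\mathcal N(t).
$$

Let $\delta=\|U_0\|_s>0$ be small, and suppose $\|U(t)\|_m\le\delta^{1/2}e^{-\lambda t}$ on $[0,T]$. By (5),
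$$\|\Lambda^rU(0)\|_r\le C\delta,\qquad\|\Lambda^i\mathcal N\|_r\le C\|U\|_m^2\le C\delta e^{-2\lambda t}\quad(i\le r).$$
Hence $\|U(t)\|\le C\delta e^{-\lambda't}$. Lemma 4 gives $\|U(t)\|_s\le C\delta e^{\omega t}$. Interpolation and (14) give $\|U(t)\|_m\le C\delta e^{-\lambda t}$. For small $\delta$ this improves the supposition, and continuity and (F1) prove (b).

**(b) ⇒ (a).** Fix $\lambda$ and take $s$ from (b) with $m=0$. Let $f$ be smooth and $v=R^sf$. By Lemma 6, $v$ is smooth and $\|v\|_s\le C\|f\|_s$. Also $BP^kv=0$ for $k<s$, since $v\in\operatorname{dom}\mathcal A^s$.

Let $U^\epsilon$ be the solutions with the data of Lemma 2(ii). For fixed $t$, Lemma 4 and a continuity argument give $\|U^\epsilon\|_s\le C_t\epsilon$ on $[0,t]$ for small $\epsilon$. Duhamel's formula and (5) then give $U^\epsilon(t)=\epsilon S(t)v+O_{L^2}(\epsilon^2)$. Divide the estimate in (b) by $\epsilon$ and let $\epsilon\to0$:
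$$\|S(t)R^sf\|\le Ce^{-\lambda t}\|v\|_s\le Ce^{-\lambda t}\|f\|_s .$$
By density, (a) holds with $r=s$.

**(a) ⇒ (c) in case (E).** Let $\lambda<\lambda'<\lambda_*$. By (a) and Lemma 6, $\|S(t)R^l\|_{L^2\to L^2}\le Ce^{-\lambda't}$ with $l=2r$. Since $R$ is compact, the spectrum of $\mathcal A$ consists of eigenvalues, and this bound places them in $\operatorname{Re}z\le-\lambda'$. On $\operatorname{Re}z\ge-\lambda$, the operator
$$(z-\mathcal A)^{-1}R^l=\int_0^\infty e^{-zt}S(t)R^l\,dt$$
is uniformly bounded. The polynomial bound follows from
$$(z-\mathcal A)^{-1}=\sum_{i<l}(\kappa-z)^iR^{i+1}+(\kappa-z)^l(z-\mathcal A)^{-1}R^l .$$

**(c) ⇒ (a).** Suppose the resolvent is $O((1+|z|)^p)$ on $\operatorname{Re}z\ge-\lambda$, and put $r=p+2$. For $\max(\omega,0)<\sigma<\kappa$,
$$S(t)R^r=\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma}e^{zt}(\kappa-z)^{-r}(z-\mathcal A)^{-1}\,dz .$$
This follows by inserting the Laplace integral for the resolvent and using Fubini's theorem. Shifting the line to $\operatorname{Re}z=-\lambda$ gives $\|S(t)R^r\|_{L^2\to L^2}\le Ce^{-\lambda t}$. ∎

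## 6. Proof of Theorem C

Assume the hypotheses of Theorem C, and take $\omega=0$.

### 6.1 A damping estimate

**Lemma 7.** *There are $\mu,C>0$ with the following property. Let $u\in C^1([0,T]\times\overline\Omega)$ satisfy $b(t):=\sup_x(|u|+|\nabla_{t,x}u|)\le r_0$. Let $W\in\mathcal X^2$ satisfy $BW=0$. Put $F=L_uW$, $V=W_t$ and*
$$\rho(t)=\|W\|+b\,(\|W\|_1+\|V\|)+\|F\|_1+\|F_t\| .$$
*Then*
$$
\|V(t)\|^2\le Ce^{-2\mu t}\big(\|V(0)\|^2+\rho(0)^2\big)+C\rho(t)^2+C\int_0^te^{-2\mu(t-\tau)}\rho(\tau)^2\,d\tau .
$$

*Proof.* Since $PW=F-V-\sum(A_j-A_j^0)\partial_jW$, (F3) gives
$$\|W\|_1\le C(\|V\|+\rho). \tag{15}$$
Let $X_1,\dots,X_l$ be smooth vector fields on $\overline\Omega$ that are tangent to $\Gamma$ and span its tangent spaces. Put
$$
Y=x\cdot\nabla W,\qquad \Delta^2=\|V\|_\Gamma^2-\int_\Omega V^\top\mathcal DV,\qquad\Theta^2=\sum_i\|X_iW\|_\Gamma^2 .
$$
Because $A_j^0$ is constant, the first derivatives of $A_j(x,u(t,x))$ are $O(b)$. Also $[\partial_j,x\cdot\nabla]=\partial_j$ and $\sum A_j\partial_jW=-V+Q_0W+F$. With errors measured in $L^2(\Omega)$, it follows that
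$$
L_uV=O(\rho),\qquad L_uY=-V+O(\rho),\qquad L_uX_iW=O(\|V\|+\rho). \tag{16}
$$
On $\Gamma$ we have $BV=0$ and $BX_iW=-(X_iB)W$. So (8), (4), (15) and the trace inequality give
$$\frac d{dt}(V,V)_u\le-c\Delta^2+C\rho\|V\|, \tag{17}$$
$$\frac d{dt}\sum_i(X_iW,X_iW)_u\le-c\Theta^2+C(\|V\|^2+\rho^2). \tag{18}$$

Next apply (8) to the pair $(V,Y)$. Since $A_\nu$ is invertible, the equation expresses $\partial_\nu W$ on $\Gamma$ through $V$, $X_iW$, $W$ and $F$. Hence
$$\|Y\|_\Gamma\le C(\Delta+\Theta+\|V\|+\rho),$$
and the boundary term in (8) is at most $C\Delta\|Y\|_\Gamma$. The Cauchy–Schwarz inequality for the nonnegative form $-\mathcal D$ gives
$$\Big|\int_\Omega V^\top\mathcal D_uY\Big|\le C(\Delta+\rho)\|Y\|.$$
By (15), $\|Y\|\le C(\|V\|+\rho)$. The term $-V$ in (16) contributes $-(V,V)_u$. Young's inequality therefore yields
$$
\frac d{dt}(V,Y)_u\le-c\|V\|^2+C(\Delta^2+\Delta\Theta+\rho^2). \tag{19}
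$$

For small $\theta>0$ define
$$\mathcal G=(V,V)_u+\theta^2(V,Y)_u+\theta^3\sum_i(X_iW,X_iW)_u .$$
By (15), $c\|V\|^2-C\rho^2\le\mathcal G\le C(\|V\|^2+\rho^2)$. Combine (17)–(19), and use $C\theta^2\Delta\Theta\le c\theta^3\Theta^2+C'\theta\Delta^2$. This gives
$$\mathcal G'\le-(c-C\theta)\Delta^2-(c\theta^2-C\theta^3)\|V\|^2+C\rho\|V\|+C\rho^2 .$$
Fix $\theta$ small. Then $\mathcal G'\le-c_1\|V\|^2+C\rho^2\le-2\mu\mathcal G+C\rho^2$ for some $c_1,\mu>0$. Integrating and using the two bounds on $\mathcal G$ proves the lemma. ∎

### 6.2 Linear stability

The semigroup is bounded by (F2). We first show that $\mathcal A$ has no imaginary eigenvalue.

Suppose $\mathcal Av=i\tau v$ with $\tau\in\mathbb R$. The complex form of (10) gives $v|_\Gamma=0$. So the extension of $v$ by zero lies in $H^1(\mathbb R^d)$, and
$$\Big(i\tau+i\sum_j\xi_jA_j^0-Q_0\Big)\hat v(\xi)=0 .$$
By (E), the determinant of this matrix is a nonzero polynomial in $\xi$. Hence $v=0$.

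Since $R$ is compact, the spectrum of $\mathcal A$ does not meet $i\mathbb R$. A bounded $C_0$-semigroup whose generator has no imaginary spectrum tends strongly to $0$ [AB]. As $\mathcal A^{-1}$ is compact, $\|S(t)\mathcal A^{-1}\|\to0$ in operator norm.

Apply Lemma 7 with $u=0$ and $W=S(t)\mathcal A^{-1}v$, where $v\in\operatorname{dom}\mathcal A$. Here $W\in\mathcal X^2$ by (F3), and $\rho\le C\|\mathcal A^{-1}v\|$. We get
$$\|S(t)v\|\le Ce^{-\mu t}\|v\|+C\|\mathcal A^{-1}v\| ,$$
which extends to all $v\in L^2$. Replacing $v$ by $S(t)v$ gives
$$\|S(2t)\|\le Ce^{-\mu t}+C\|S(t)\mathcal A^{-1}\|\longrightarrow0.$$
By the semigroup property, $\|S(t)\|\le Ce^{-\lambda_*t}$ for some $\lambda_*>0$.

### 6.3 Nonlinear decay without loss

Fix $\lambda_1\in(0,\lambda_*)$. Theorem A applies for every $s\ge s_0$. Together with (13), it shows that for small $\delta=\|U_0\|_s$ the solution is global and
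$$
\|U\|_s\le C\delta,\qquad\|U\|_{s-1}\le C\delta e^{-\lambda_1t},\qquad a\le C\delta e^{-\lambda_1t/4}. \tag{20}
$$

Suppose first that $U_0$ is $(s+1)$-compatible. By (20), Lemma 4 at order $s+1$ and (F1), the solution stays in $\mathcal X^{s+1}$ for all time. This requires smallness of $\delta$ only.

Apply Lemma 7 with $u=U$ and $W=\partial_t^{s-1}U$. Since $b\le Ca$, (5), (6) and (20) give
$$\rho\le C(\|U\|_{s-1}+a\|U\|_s)\le C\delta e^{-\lambda_1t/4}.$$
Hence $\|\partial_t^sU(t)\|\le C\delta e^{-\lambda t}$, where $\lambda=\frac12\min(\mu,\lambda_1/4)$ does not depend on $s$. The lower time derivatives are controlled by (5) and (20). Lemma 3 gives $\|U(t)\|_s\le C\delta e^{-\lambda t}$.

For general $U_0$, take the approximations of Lemma 2(i), with solutions $U^k$. By (20), the gradients of the $U^k$ are uniformly bounded, so
$$|L_U(U^k-U)|\le C|U^k-U|,\qquad B(U^k-U)=0.$$
By (8) and (4), $U^k(t)\to U(t)$ in $L^2$ for each $t$. The $H^s$ bound passes to the limit by weak lower semicontinuity. ∎

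## 7. Sharpness and comparison with earlier results

### 7.1 Proof of Theorem D

Use coordinates $(x,y)\in(0,1)\times\mathbb R/2\pi\mathbb Z$ and six unknowns $(w^\pm,p^\pm,q^\pm)$:
$$
(\partial_t\pm\partial_x)w^\pm=0,\qquad
(\partial_t\pm\partial_x)p^\pm+w^\pm\partial_yq^\pm=0,\qquad
(\partial_t\pm\partial_x)q^\pm+w^\pm\partial_yp^\pm=0 .
$$
On each face, one triple is incoming and the other is outgoing. Impose
$$(w,p,q)_{\rm in}=(w_{\rm out}/3,\ e^\beta q_{\rm out},\ 0).$$

The symmetrizer $M=\operatorname{diag}(e^{2\omega x}I_3,e^{2\omega(1-x)}I_3)$ gives $\mathcal D=2\omega M$. The boundary flux is $e^{2\omega}|U_{\rm out}|^2-|U_{\rm in}|^2$, so (H3) holds when $\omega>\max(\beta,-\log3)$.

In the linearized system, $q^\pm$ vanishes for $t>1$, $p^\pm$ vanishes for $t>2$, and $\|w\|$ is divided by $3$ in each unit of time. Thus $\|S(t)\|\le C3^{-t}$. This proves part 1.

For part 2, choose $\phi,\chi\in C_c^\infty(0,1)$ with $\phi\ne0$ and $\chi=1$ on $\operatorname{supp}\phi$. For positive integers $\ell,J$ put
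$$
N=3^J\ell,\qquad\epsilon_k=\frac{\pi}{2\ell}3^{-k},\qquad c_0=\epsilon_0N^{-s},\qquad c_{k+1}=e^\beta c_k\sin(N\epsilon_k).
$$
The solution is a sum of packets indexed by $k\ge0$. For even $k$ the packet lies in the $+$ components, with $\sigma=x$. For odd $k$ it lies in the $-$ components, with $\sigma=1-x$. With $z=\sigma+k-t$, it is
$$
\begin{aligned}
w&=\epsilon_k\chi(z),\\
p&=c_k\phi(z)\cos(Ny-k\pi/2)\cos(N\epsilon_k\sigma),\\
q&=c_k\phi(z)\sin(Ny-k\pi/2)\sin(N\epsilon_k\sigma).
\end{aligned}
$$

Each packet solves the equations, because $w=\epsilon_k$ on the support of $(p,q)$. Packets of the same parity have disjoint supports, so the sum is also a solution. The trace of packet $k+1$ at $\sigma=0$ is the prescribed image of the trace of packet $k$ at $\sigma=1$. Packet $0$ vanishes at $\sigma=0$ for $t\ge0$. We therefore have a global smooth solution $U^J$ with compactly supported initial data.

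We have $\|U^J(0)\|_s\le C_s/\ell$ uniformly in $J$. Fix $\ell$ so that this is at most $\varepsilon$.

For $k\le J$, the number $N\epsilon_k=3^{J-k}\pi/2$ is an odd multiple of $\pi/2$. Hence $|c_J|=e^{\beta J}c_0$. At time $J$ only packet $J$ is present, and
$$
\|\partial_y^{s-j}(p,q)\|=\sqrt\pi\,\|\phi\|_{L^2}\,N^{s-j}|c_J|\ge c\,e^{(\beta-j\log3)J},\qquad\|w\|\ge c\,3^{-J},
$$
with $c>0$ independent of $J$. ∎

### 7.2 The strict inequality excludes conservation laws

In case (E), let $d\ge2$, let the $A_j^0$ be constant, and let $Q_0=0$. Then no symmetrizer has $\mathcal D<0$ (compare [BH]).

To see this, let $\mathcal V\ne0$ be a minimal subspace invariant under all $A_j^0$. Two inner products on $\mathcal V$ that make all $A_j^0$ symmetric are proportional, since the operator relating them has invariant eigenspaces. So $M_0(x)|_{\mathcal V}=m(x)\langle\cdot,\cdot\rangle$ for a fixed inner product, and
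$$v^\top\mathcal Dv=\Big\langle v,\sum_j\xi_jA_j^0v\Big\rangle,\qquad\xi=\nabla m(x),\quad v\in\mathcal V.$$
If this form were negative definite, it would be positive definite at $-\xi$. It would then be singular somewhere on a path from $\xi$ to $-\xi$ avoiding $0$, contradicting (E).

### 7.3 Non-constant steady states need a hypothesis such as (H1)

On the unit ball, $u=-x$ is a steady state of $u_t+u\cdot\nabla u=-u$. The perturbation $U=u+x$ solves
$$U_t+(U-x)\cdot\nabla U=0.$$
Impose $U=0$ on $\Gamma$. Here $A_\nu^0=-I$, (H3) is vacuous, and $M=I$ gives $\mathcal D=-dI$. So the boundary is non-characteristic and the strict interior inequality holds.

Take $U_0=-\epsilon x\chi(x)$, where $\chi$ is a cutoff equal to $1$ near $0$. For $y$ near $0$, a $C^1$ solution equals $-\epsilon y$ along the characteristic
$$X(t)=\big(e^{-t}-\epsilon(1-e^{-t})\big)y.$$
These characteristics all meet at $t=\log(1+1/\epsilon)$. Thus arbitrarily small smooth data have no global $C^1$ solution, although (E) fails only at $x=0$.

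### 7.4 One space dimension

Consider $u_t+F(u)u_x=0$ on $(0,1)$ with $u(t,0)=G(u(t,1))$. Assume that $G(0)=0$ and that $F(0)$ is diagonal with distinct positive entries.

The unknown $U=(U^1,U^2)=(u(t,x/2),u(t,1-x/2))$ solves a problem of the form (1). Let $H(u)$ be a symmetrizer of $F(u)$. Then $\operatorname{diag}(e^{k(2x-1)}H(U^1),H(U^2))$ satisfies (H2) and (H3) for large $k$, whatever $G$ is.

Theorem A therefore gives nonlinear exponential stability, with finite loss, for *every* feedback that exponentially stabilizes the linearization. The lossless $H^2$ theorem of [CBN] requires the stronger condition $\inf_D\|DG'(0)D^{-1}\|<1$, where $D$ ranges over positive diagonal matrices and the norm is the Euclidean operator norm.
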